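\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\rev}{rev}
\providecommand\llb{\llbracket}
\providecommand\rrb{\rrbracket}
\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\fin}{\mathrm{fin}}

\begin{document}

\title{On the rigidity of numerical power monoids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an additive submonoid of $\mathbb N$ with finite complement. The finite subsets of $H$ that contain $0$ form a monoid $\mathcal P_{\fin,0}(H)$ under setwise addition.

Bhowmik and Tringali [arXiv, 2026] showed that this monoid has no automorphism besides the identity and, when $H = \mathbb N$, the map $X \mapsto \max X - X$. We give a short, self-contained proof of their theorem, in which all $H$ are treated at once. It rests on the fact that inclusion between sets with the same maximum can be detected by a single sumset equation.
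\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $H$ be a \evid{numerical monoid}, by which we mean a submonoid of $(\mathbb N, +)$ with finite complement (our conventions are gathered in Section~\ref{subsec:generalities}). The finite subsets of $H$ containing $0$ form a commutative monoid, with identity $\{0\}$, under the operation
\[
(X, Y) \mapsto X + Y := \{x + y : x \in X,\ y \in Y\}.
\]
This is the \evid{reduced finitary power monoid} $\mathcal P_{\fin,0}(H)$ of $H$. It belongs to a family of constructions whose systematic study began with Tamura and Shafer \cite{TS} and is surveyed in \cite{Tri}.

Although $\mathbb N$ has no automorphism other than the identity, $\mathcal P_{\fin,0}(\mathbb N)$ does have one. As noted by Bienvenu and Geroldinger \cite{BG}, an example is the \evid{reversion map}
\[
\rev \colon \mathcal P_{\fin,0}(\mathbb N) \to \mathcal P_{\fin,0}(\mathbb N) \colon X \mapsto \{\max X - x : x \in X\}.
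\]
That it is the only example was proved by Byrd et al.~\cite[Theorem~1]{BLPS} and, independently, by Tringali and Yan \cite[Theorem~3.2]{TY2}. The latter authors conjectured that $\mathcal P_{\fin,0}(H)$ is rigid for $H \ne \mathbb N$, and Bhowmik and Tringali \cite[Theorem~1.2]{BT} confirmed this by establishing the following result.

\begin{theorem}
\label{thm:main}
Let $H$ be a numerical monoid. If $H \ne \mathbb N$, then the identity is the only automorphism of $\mathcal P_{\fin,0}(H)$. If $H = \mathbb N$, then there are exactly two automorphisms, the identity and the reversion map.
\end{theorem}

Our aim is to give a simpler proof. The one in \cite{BT} starts from Tringali and Yan's theorem that isomorphisms preserve two-element sets \cite[Corollary~3.3]{TY3}, and from Rago's theorem that they preserve cardinalities \cite[Lemma~4]{Rago2}. It deduces that the autocorrelations $|A \cap (h + A)|$ are invariant, combines this with auxiliary results from \cite{TY1, TY2} to produce fixed points of the form $\{0\} \cup \llb a, n \rrb$, and then recovers a set from the autocorrelations of its sum with such a fixed point. A second proof, by Wen, He, and Liu \cite[Section~5.2]{WHL}, recasts some of these arguments in categorical terms and is, by its authors' account, longer.

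The proof below uses none of these results, nor any other from the literature. It is based on one explicit construction (Proposition~\ref{prop:test}), which turns an inclusion between sets with the same maximum into an equation in $\mathcal P_{\fin,0}(H)$. It follows quickly that automorphisms preserve such inclusions once the maximum is large enough (Section~\ref{sec:automorphisms}). The image of the single set $\{0, x, 3x\}$, with $x$ large, then determines the images of all small sets (Section~\ref{sec:proof}). Whether $H$ equals $\mathbb N$ matters only in the last paragraph.

Some of the ingredients have precedents. The conclusions of Lemmas~\ref{lem:max} and~\ref{lem:two} are known, with different proofs: see \cite[Lemmas~3.1 and~3.2]{BT}, which build on work of Tringali with Wen and with Yan. The set constructed in Proposition~\ref{prop:test} is the complement of a reflected set. In a finite group $G$, Peng et al.~\cite[Lemma~4.3]{PJL} use such complements to study the divisors of the sets $G \setminus \{a\}$, which had earlier been exploited by Rago \cite{Rago1}. Lastly, telling the identity from the reversion map by their effect on $\{0,1,3\}$ and $\{0,2,3\}$ is an idea found in \cite{TY2}, and dilates of these sets serve the same purpose in \cite[Section~3]{Rago2}.

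Beyond the numerical setting, the automorphisms of the reduced finitary power monoid have been determined for finite abelian groups \cite{Rago1}, for infinite abelian groups \cite{PD}, and for arbitrary groups \cite{PJL}. We do not pursue here the extensions to rational and affine monoids proposed in \cite[Section~1]{BT}.

\section{Preliminaries}
\label{sec:preliminaries}

In this section, we set up our notation and carry out the construction on which the proof depends.

\subsection{Generalities}
\label{subsec:generalities}
We denote by $\mathbb N$ the set of non-negative integers and by $|X|$ the size of a set $X$. For $a, b \in \mathbb Z$ and $X \subseteq \mathbb Z$, we put $\llb a, b \rrb := \{k \in \mathbb Z : a \le k \le b\}$ and $a \pm X := \{a \pm x : x \in X\}$.

From now on, $H$ is a numerical monoid and $c$ is its \evid{conductor}, the least element of $\mathbb N$ such that every integer $\ge c$ lies in $H$. For each $m \in H$, we define
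\[
H_m := H \cap \llb 0, m \rrb
\qquad\text{and}\qquad
\mathcal L_m := \{X \in \mathcal P_{\fin,0}(H) : \max X = m\}.
\]
We call the families $\mathcal L_m$ the \evid{layers} of $\mathcal P_{\fin,0}(H)$. Thus, $X \in \mathcal L_m$ if and only if $\{0, m\} \subseteq X \subseteq H_m$.

\subsection{Preparations}
Adding a long initial segment of $H$ to a set erases all information about the set except its maximum. If we first cut a reflected copy of a set $C$ out of the segment, then the sum also records whether the set is contained in $C$.

\begin{proposition}
\label{prop:test}
Let $m \in H$ and $C \in \mathcal L_m$. There exist $Z, S, T \in \mathcal P_{\fin,0}(H)$ with $S \ne T$ such that, for every $X \in \mathcal L_m$,
\[
X + Z =
\begin{cases}
S & \text{if } X \subseteq C, \\
T & \text{otherwise.}
\end{cases}
\]
In particular, a set $X \in \mathcal L_m$ is contained in $C$ if and only if $X + Z = C + Z$.
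\end{proposition}

\begin{proof}
Put $t := c + 2m + 1$, and define
\[
Z := H_{t+m} \setminus (t - C),
\qquad
T := H_{t+2m},
\qquad
S := T \setminus \{t\}.
\]
Since $t - C \subseteq \llb t-m, t \rrb$ and $t - 2m > c$, the set $Z$ contains $0$ and the intervals $\llb t-2m, t-m-1 \rrb$ and $\llb t+1, t+m \rrb$. Therefore,
\[
S \setminus Z \subseteq \llb t-m, t-1 \rrb \cup \llb t+m+1, t+2m \rrb \subseteq m + Z.
\]
For every $X \in \mathcal L_m$, it follows that $S \subseteq \{0, m\} + Z \subseteq X + Z \subseteq T$, and it only remains to decide whether $t \in X + Z$. If $x \in X$, then $t - x \in H_{t+m}$, so $t - x \in Z$ exactly when $x \notin C$. Hence $t \in X + Z$ if and only if $X \not\subseteq C$.
\end{proof}

\section{Focus on automorphisms}
\label{sec:automorphisms}

Throughout this section, $f$ is an automorphism of $\mathcal P_{\fin,0}(H)$. We apply Proposition~\ref{prop:test} three times, beginning with the largest set in a layer.

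\begin{lemma}
\label{lem:max}
For every $m \in H$, the automorphism $f$ maps $\mathcal L_m$ onto itself.
\end{lemma}

\begin{proof}
If $A, B \in \mathcal L_m$, then Proposition~\ref{prop:test} with $C = H_m$ gives a set $Z$ such that $A + Z = B + Z$. Applying $f$ and comparing maxima, we get $\max f(A) = \max f(B)$. The same holds for $f^{-1}$, so $f$ permutes the layers. Now, $\mathcal L_0$ consists of the identity $\{0\}$, which is fixed, while the layers $\mathcal L_m$ with $m \ne 0$ have pairwise distinct sizes $2^{|H_m| - 2}$. Thus, each layer is mapped onto itself.
\end{proof}

Next comes the smallest set in a layer. We will only need large values of $m$.

\begin{lemma}
\label{lem:two}
If $m \ge c + 3$ is an integer, then $f(\{0, m\}) = \{0, m\}$.
\end{lemma}

\begin{proof}
Put $D := f(\{0, m\}) \in \mathcal L_m$, and take $Z$, $S$, and $T$ as in Proposition~\ref{prop:test} with $C = \{0, m\}$. Applying $f$ and using Lemma~\ref{lem:max}, we find that $D + f(Z) = f(S) \ne f(T)$, whereas
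\begin{equation}
\label{eq:all-but-one}
X + f(Z) = f(T),
\qquad\text{for all } X \in \mathcal L_m \setminus \{D\}.
\end{equation}

Suppose that $D$ has an element $d$ with $0 < d < m$. Since $|H_m| \ge 4$, at least one of the sets $\{0, d, m\}$ and $H_m$ differs from $D$; call it $Y$. With $X := D \setminus \{d\}$, we have $X \subseteq D \subseteq X \cup Y$. So, by Eq.~\eqref{eq:all-but-one},
\[
f(T) = X + f(Z) \subseteq D + f(Z) \subseteq (X + f(Z)) \cup (Y + f(Z)) = f(T).
\]
This contradicts $D + f(Z) \ne f(T)$, and hence $D = \{0, m\}$.
\end{proof}

With the smallest set fixed, the order on the whole layer is preserved.

\begin{lemma}
\label{lem:inclusion}
If $m \ge c + 3$ is an integer and $A, B \in \mathcal L_m$ satisfy $A \subseteq B$, then $f(A) \subseteq f(B)$.
\end{lemma}

\begin{proof}
Take $Z$ as in Proposition~\ref{prop:test} with $C = f(B)$, so that $\{0, m\} + Z = f(B) + Z$. Applying $f^{-1}$, we get from Lemma~\ref{lem:two} that
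\[
\{0, m\} + f^{-1}(Z) = B + f^{-1}(Z).
\]
As $\{0, m\} \subseteq A \subseteq B$, both sides are equal to $A + f^{-1}(Z)$. Therefore $f(A) + Z = f(B) + Z$, which means, by the choice of $Z$, that $f(A) \subseteq f(B)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Consider an automorphism $f$ of $\mathcal P_{\fin,0}(H)$. Fix $r \in \mathbb N$, and put
\[
\mathcal F_r := \{A \in \mathcal P_{\fin,0}(H) : \max A \le r\},
\qquad
x := r + c + 3,
\qquad
P := \{0, x, 3x\}.
\]
By Lemma~\ref{lem:two}, $f$ fixes both $\{0, 3x\}$ and $\{0, x\} + \{0, 2x\} = \{0, x, 2x, 3x\}$. Lemma~\ref{lem:inclusion} and the injectivity of $f$ then give $\{0, 3x\} \subsetneq f(P) \subseteq \{0, x, 2x, 3x\}$, so that
\begin{equation}
\label{eq:dichotomy}
x \in f(P)
\qquad\text{or}\qquad
2x \in f(P).
\end{equation}

Let $A \in \mathcal F_r$ and $a \in A$, and write $m := \max A$ and $b := m - a$. Again by Lemma~\ref{lem:two}, $f$ fixes
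\[
W := \{0, x - a\} + \{0, 2x - b\} = \{0,\ x - a,\ 2x - b,\ 3x - m\}.
\]
Since $P \subseteq A + W$ and both sets have maximum $3x$, Lemma~\ref{lem:inclusion} yields
\[
f(P) \subseteq f(A) + W = f(A) \cup \bigl(x - a + f(A)\bigr) \cup \bigl(2x - b + f(A)\bigr) \cup \bigl(3x - m + f(A)\bigr).
\]
By Lemma~\ref{lem:max}, $f(A) \subseteq \llb 0, m \rrb$. So the four sets in the union lie within distance $m$ of $0$, $x$, $2x$, and $3x$, respectively. As $m < x$, only the second can contain $x$, and only the third can contain $2x$. Consequently,
\[
x \in f(P) \implies a \in f(A),
\qquad\text{and}\qquad
2x \in f(P) \implies m - a \in f(A).
\]

The set $P$ depends on neither $A$ nor $a$. By Eq.~\eqref{eq:dichotomy}, it follows that either $A \subseteq f(A)$ for all $A \in \mathcal F_r$, or $\rev(A) \subseteq f(A)$ for all $A \in \mathcal F_r$. In each case the inclusions are equalities, because $f$ permutes the finite family $\mathcal F_r$ (Lemma~\ref{lem:max}) and hence
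\[
\sum_{A \in \mathcal F_r} |f(A)| = \sum_{A \in \mathcal F_r} |A| = \sum_{A \in \mathcal F_r} |{\rev(A)}|.
\]
One of the two cases occurs for infinitely many $r$, and every set in $\mathcal P_{\fin,0}(H)$ belongs to $\mathcal F_r$ for all large $r$. Thus, $f$ is either the identity or the restriction of $\rev$ to $\mathcal P_{\fin,0}(H)$.

In the latter case, $1 \in \rev(\{0, c, c+1\}) \subseteq H$, which forces $H = \mathbb N$. Conversely, $\rev$ is an involution of $\mathcal P_{\fin,0}(\mathbb N)$, it is additive because $\max(X + Y) = \max X + \max Y$, and it differs from the identity because it sends $\{0, 1, 3\}$ to $\{0, 2, 3\}$. \qed

\end{document}
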